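\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Ground States and Sharp Symmetry-Breaking Thresholds\\
for Co-Rotating Vortices in Trapped Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global energy minimizers, at fixed angular momentum $L<1$, of $N$ co-rotating vortices in the particle model of a trapped Bose-Einstein condensate. These states were previously located by Monte-Carlo sampling, for $N\le5$ and coupling $c=0.1$. We treat them rigorously by means of a stereographic projection with an adjustable radius. For $N=3$ we find the ground state for every $c$ and $L$, and give the isosceles branch in closed form. For $N=4$ and every $c\le1/10$ we prove that the square is the unique ground state exactly up to its linear instability, where a rhombus takes over. The square is a ground state for all $L<1$ if and only if $c\ge1/3$. For every $N\ge3$, the ground state expels a vortex to the edge of the cloud as $L\to1$ if and only if $c(N-1)(N-2)<2$. We also determine when the centered polygon has lower energy than the regular one.
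\end{abstract}

\maketitle

\section{Introduction}

Small clusters of vortices in atomic Bose-Einstein condensates can be imaged as they move~\cite{freilich}. Their motion is well described by a particle model in which each vortex precesses in the trap and is advected by the others. For vortices of equal charge the two effects compete, and regular polygons lose their stability as the angular momentum grows~\cite{navarro}.

Zampetaki {\it et al.}~\cite{zamp} asked which configuration has the lowest energy at a given angular momentum $L$. They combined Monte-Carlo sampling with numerical continuation at the experimental coupling $c=0.1$. They saw a jump from equilateral to isosceles triangles for $N=3$, a passage from squares to rhombi and then to other quadrilaterals for $N=4$, and a window of centered squares for $N=5$. They could locate the saddle-center point for $N=3$ only numerically, and they left open the conditions under which a centered polygon is favored over a regular one.

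Later work settled the {\it local} theory of the symmetric states. Kolokolnikov {\it et al.}~\cite{kolo} found the linear stability thresholds of regular and centered polygons for all $N$, and nonlinear stability was studied in Refs.~\cite{artemova,ohsawa}. To our knowledge, {\it global} minimizers with $N\ge3$ have been identified rigorously only in the limiting problem $L\to0$, where the trap drops out. This is Mordell's problem of maximizing the product of the mutual distances at fixed $\sum|z_i|^2$. Its solution is the regular polygon for $N=3$~\cite{mordell}, $N=4$~\cite{lin,kim} and $N=5$~\cite{wang,xu}, and the centered polygon for $6\le N\le9$~\cite{ji}. The symmetry-breaking transitions are absent from that limit.

Our aim is to obtain global results at finite $L$, including the transitions. The main tool is an inequality for four points on a sphere that takes their heights into account. No simulation enters the proofs.

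Section II sets up the minimization problem, and Sec.~III develops the stereographic method. Section IV treats $N=3$, $N=4$ and general $N$ in turn. Section V summarizes the results and lists what remains open.

\section{The Equations of Motion and the Ground State Problem}

Let $z_j\in\mathbb C$ be the vortex positions in units of the Thomas-Fermi radius, and put $x_j=|z_j|^2$ and $\rho_{jl}=|z_j-z_l|$. The model of Refs.~\cite{navarro,zamp} is
\begin{equation}
\dot z_j=\frac{iz_j}{1-x_j}+ic\sum_{l\ne j}\frac{z_j-z_l}{\rho_{jl}^2},\qquad c>0 .
\end{equation}
It conserves $L=\sum x_j$ and the Hamiltonian $H=E/2$, where
\begin{equation}
E=\sum_j\ln(1-x_j)-c\ln D,\qquad D=\prod_{j<l}\rho_{jl}^2 .
\end{equation}
A {\it ground state} is a global minimizer of $E$ at a fixed $L\in(0,1)$. It exists by compactness and rotates rigidly by the Lagrange multiplier rule. Uniqueness is always meant up to rotation and relabeling.

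Rescale a configuration so that its squared radii become $y_j=Nx_j/L=1+\tau_j$, with $\sum\tau_j=0$. Let $\hat D$ be the rescaled value of $D$. The energy relative to the regular polygon is
\begin{equation}
E-E_{\rm pol}=\sum_j\ln(1-\sigma\tau_j)-c\ln\frac{\hat D}{N^N},\qquad \sigma=\frac{L}{N-L}.
\label{diff}
\end{equation}
The sum is concave in $\sigma$ with zero slope at $\sigma=0$, so it decreases strictly unless all $\tau_j$ vanish. If they all vanish, Hadamard's inequality for the Vandermonde matrix gives $\hat D\le N^N$, with equality only for the polygon. We obtain a monotonicity principle:

\medskip\noindent{\bf (M)} {\it If the regular polygon is a ground state at some $L$, it is the unique ground state at every smaller $L$.}

\medskip
For $N=3,4,5$ the polygon becomes linearly unstable at $\sigma^2=c/2$~\cite{zamp,kolo}, that is, at
\begin{equation}
L_{cr}=\frac{N\sqrt c}{\sqrt c+\sqrt2}.
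\end{equation}

\section{The Stereographic Method}

For $\eta>0$, map $z_j$ to the unit vector ${\bf n}_j=(2\sqrt\eta\,z_j,\ x_j-\eta)/(x_j+\eta)\in\mathbb C\times\mathbb R$. Its height is $h_j=(x_j-\eta)/(x_j+\eta)$, and
\begin{equation}
|{\bf n}_j-{\bf n}_l|^2=\frac{4\eta\,\rho_{jl}^2}{(x_j+\eta)(x_l+\eta)} .
\label{stereo}
\end{equation}
This link between planar and spherical logarithmic energies is classical. We use it to eliminate the angles, adapting $\eta$ to the radii of the configuration.

For three points, $\sum_{j<l}|{\bf n}_j-{\bf n}_l|^2=9-|\sum{\bf n}_j|^2$. The arithmetic-geometric mean (AM-GM) inequality then gives
\begin{equation}
D\le G_\eta(x)\equiv\frac{27}{64\eta^3}\prod_{j=1}^3(x_j+\eta)^2,
\label{three}
\end{equation}
with equality if and only if $\sum{\bf n}_j=0$.

For four points the optimum on the sphere is the tetrahedron, so the analogous bound is not sharp at the square. The following lemma corrects this. Its proof uses Hadamard coordinates, which also occur in a proof of Mordell's four-point inequality~\cite{wang}.

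\medskip\noindent{\bf Lemma.} {\it Let four unit vectors have heights $h_1\ge h_2\ge h_3\ge h_4$, and let $S=\frac1{16}\prod_{j<l}|{\bf n}_j-{\bf n}_l|$. Then $S\le1+\min\{5/27,X\}$, where}
\begin{equation}
X=\frac{(h_1+h_2-h_3-h_4)^2}{16}+\frac7{128}\left[(h_1-h_2)^2+(h_3-h_4)^2\right].
\label{X}
\end{equation}

\noindent{\it Proof.} We may assume $\Phi\equiv S-1>0$. Put ${\bf M}=\frac14\sum{\bf n}_j$ and
\[
{\bf A}_1=\tfrac14({\bf n}_1+{\bf n}_2-{\bf n}_3-{\bf n}_4),\quad
{\bf A}_2=\tfrac14({\bf n}_1-{\bf n}_2+{\bf n}_3-{\bf n}_4),\quad
{\bf A}_3=\tfrac14({\bf n}_1-{\bf n}_2-{\bf n}_3+{\bf n}_4).
\]
Let $b_i$ be the vertical component of ${\bf A}_i$. Then $b_1\ge b_2\ge|b_3|$ and $X=b_1^2+\frac7{16}(b_2^2+b_3^2)$. In this proof $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Since the four vectors have unit length,
\[
T\equiv\sum|{\bf A}_i|^2=1-\mu,\qquad \mu\equiv|{\bf M}|^2,\qquad {\bf M}\cdot{\bf A}_i=-{\bf A}_j\cdot{\bf A}_k .
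\]
Write $|{\bf A}_i|^2=T\alpha_i$, so that $\sum\alpha_i=1$, and let $o_i$ be the cosine of the angle between ${\bf A}_j$ and ${\bf A}_k$. The six distances are $2|{\bf A}_j\pm{\bf A}_k|$. Therefore
\begin{equation}
S=(1+\Phi_0)\,T^3\prod_i\left[1-\frac{4\alpha_j\alpha_ko_i^2}{(1-\alpha_i)^2}\right]^{1/2},
\qquad \Phi_0\equiv4\prod_i(1-\alpha_i)-1 .
\label{S}
\end{equation}

\noindent{\bf (1)} Schur's inequality $4\sum\alpha_j\alpha_k\le1+9\alpha_1\alpha_2\alpha_3$, and the bound $4(1-\alpha_j)(1-\alpha_k)\le(1+\alpha_i)^2$, give
\begin{equation}
0<\Phi\le\Phi_0\le5\alpha_1\alpha_2\alpha_3\le\tfrac5{27},\qquad
\Phi_0\le\alpha_i(1-\alpha_i-\alpha_i^2).
\label{schur}
\end{equation}
This proves the bound $5/27$. It also shows that $0<\alpha_i<5/8$, and that $T^3>27/32$, so $T>0.94$.

\medskip\noindent{\bf (2)} Equation~(\ref{S}) gives $1+\Phi_0\ge(1+\Phi)e^{Z}\ge1+\Phi+Z$, where $Z=3\mu+\sum2\alpha_j\alpha_ko_i^2/(1-\alpha_i)^2$. By the Cauchy-Schwarz inequality, $\mu T\ge\sum({\bf M}\cdot{\bf A}_i)^2=T^2\sum\alpha_j\alpha_ko_i^2$. Since $(3-\Phi_0)T>5/2$,
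\[
Z-\mu\Phi_0\ge\sum_i\alpha_j\alpha_ko_i^2\left[\frac2{(1-\alpha_i)^2}+\frac52\right]
\ge20\alpha_1\alpha_2\alpha_3|o|^2\ge4\Phi_0|o|^2 .
\]
The middle step uses $2(1-\alpha)^{-2}+20(1-\alpha)\ge3\cdot200^{1/3}>17.5$, which is AM-GM. Hence
\begin{equation}
\Phi\le\Phi_0(T-4|o|^2)\le T\Phi_0\,(1-4|o|^2).
\label{pen}
\end{equation}

\noindent{\bf (3)} Let $I+O$ be the Gram matrix of the vectors ${\bf A}_i/|{\bf A}_i|$, and let $\nu_i=b_i/\sqrt{T\alpha_i}$ be their vertical components. As $O$ is traceless, $\|O\|^2\le\frac23{\rm tr}\,O^2=\frac43|o|^2$, which is less than $\frac13$ by Eq.~(\ref{pen}). The three vectors thus form a basis, and expanding the vertical unit vector in it gives $\nu^T(I+O)^{-1}\nu=1$. Using $I-O=(I-O^2)(I+O)^{-1}$, we find
\[
1-\tfrac43|o|^2\le\nu^T(I-O)\nu\le|\nu|^2+\tfrac83|o|^2+\tfrac38\sum_i\nu_j^2\nu_k^2 .
\]
It follows that, for each $i$,
\begin{equation}
1-4|o|^2\le\tfrac98|\nu|^2,\qquad 1-4|o|^2\le\nu_i^2+\tfrac{11}8(\nu_j^2+\nu_k^2).
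\label{two}
\end{equation}
Indeed, both bounds are trivial if $|\nu|>1$. Otherwise the quartic sum is at most $|\nu|^2/3$, and also at most $\nu_j^2+\nu_k^2$.

\medskip\noindent{\bf (4)} Write the $\alpha_i$ in increasing order as $\alpha\le\alpha'\le\alpha''$. Equations~(\ref{pen}) and (\ref{two}) bound $\Phi$ by a weighted sum of the $b_i^2$, and Eq.~(\ref{schur}) controls the weights.

If $\alpha\le0.101$, use the second bound in Eq.~(\ref{two}) with $\alpha_i=\alpha$. One weight is $\Phi_0/\alpha\le1$. The other two are at most $\frac{55}8\alpha\alpha''<\frac7{16}$.

If $\alpha>0.101$, use the first bound, whose weights are $\frac98\Phi_0/\alpha_i$. The largest is at most $\frac98(1-\alpha-\alpha^2)<1$. The two largest sum to at most $\frac{45}8\alpha''(1-\alpha'')<1+\frac7{16}$. All three sum to at most $\frac{45}8\cdot\frac13=1+\frac{14}{16}$.

In either case, rearrangement and summation by parts give $\Phi\le X$. \hfill$\square$

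\section{Results}

\subsection{The N=3 Vortex Case}

For $|h|<1$ put $q=2-h+h^2$, and consider the isosceles triangles
\begin{equation}
x_1=\frac L3\Big(1+\frac{4h}q\Big),\quad x_2=x_3=\frac L3\Big(1-\frac{2h}q\Big),\quad
\rho_{12}=\rho_{13},\quad\frac{\rho_{23}^2}{\rho_{12}^2}=\frac{2(1-h)}{2+h}.
\label{iso}
\end{equation}
The equilateral triangle is $h=0$. Define also
\begin{equation}
{\cal L}(h)=\frac{3(2-h+h^2)}{2+h^2+\sqrt{9h^2+4(1-h)(2+h)/c}},\qquad L_{sc}=\min_{0\le h\le1}{\cal L}(h).
\label{branch}
\end{equation}

\noindent{\bf Theorem 1.} {\it If $c\ge1$, the equilateral triangle is the unique ground state for all $L<1$. If $c<1$, there is an $L_*$ with $L_{sc}<L_*<\min\{1,L_{cr}\}$ such that:
\begin{itemize}
\item for $L<L_*$ the unique ground state is equilateral;
\item for $L>L_*$ it is the triangle (\ref{iso}), with $h$ the largest root of ${\cal L}(h)=L$ in $(0,1)$;
\item at $L=L_*$ the ground states are exactly these two distinct triangles.
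\end{itemize}}

\noindent{\it Proof.} {\bf (1)} By Eq.~(\ref{three}), $E\ge{\cal E}(x)\equiv\sum\ln(1-x_j)-c\ln\inf_\eta G_\eta(x)$. The function $\cal E$ is lower semicontinuous on the simplex $\sum x_j=L$, so it has a minimizer. It is infinite where two of the $x_j$ vanish. Elsewhere the infimum is attained at the unique $\eta=\eta(x)$ with $\sum h_j=0$, and
\[
\frac{\partial{\cal E}}{\partial x_j}=-f(x_j),\qquad f(x)=\frac1{1-x}+\frac{2c}{x+\eta}.
\]
Let $x_1\ge x_2\ge x_3$ be a minimizer. Then $f(x_1)=f(x_2)\ge f(x_3)$. Suppose that $x_2>x_3$. Since $f$ is strictly convex, $f'>0$ on $[x_2,1)$, and so $x_1=x_2$. The variation $(x_1+\epsilon,x_1-\epsilon,x_3)$ changes $\eta$ by $O(\epsilon^2)$. It therefore changes $\cal E$ by $-f'(x_1)\epsilon^2+O(\epsilon^4)$, which contradicts minimality.

Thus $x_2=x_3$, and the heights are $(h,-h/2,-h/2)$ with $0\le h<1$. Up to rotation about the vertical and relabeling, exactly one triple of unit vectors with these heights has zero sum. It projects to the triangle (\ref{iso}), with $\eta=L(1-h)(2+h)/(3q)$, and it satisfies $E={\cal E}$. So the ground states are precisely the minimizers of $E$ along the family (\ref{iso}) with $h\ge0$.

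\medskip\noindent{\bf (2)} Along this family $dE/dh=[f(x_2)-f(x_1)]\,dx_1/dh$, and $dx_1/dh>0$. Substitution shows that $dE/dh$ has the sign of $hW(h)$, where
\[
W=P^2-9h^2-\frac4c(1-h)(2+h),\qquad P=\frac{3q}L-2-h^2 .
\]
For $L\le1$ we have $P\ge4-3h+2h^2\ge23/8$ and $P''\ge4$. Hence $W''\ge2PP''-18>0$, and $W$ is strictly convex. Moreover $W$ decreases with $L$, it has the sign of ${\cal L}(h)-L$, and $W(1)>0$ for $L<1$. At $L=1$,
\[
W=4(1-h)\left[(1-h)q+(1-1/c)(2+h)\right].
\]
If $c\ge1$, then $W>0$ for all $L<1$, and the first claim follows.

\medskip\noindent{\bf (3)} If $c<1$, the last formula is negative near $h=1$, so $L_{sc}<1$. For $L\le L_{sc}$ the energy increases strictly on $[0,1)$. For $L>L_{sc}$ its only possible minimizers are $0$ and the larger root $h_+\in(0,1)$ of $W$.

By (M) and continuity, the equilateral triangle is a ground state exactly up to some value $L_*$. Theorem~3 below, whose proof is independent, gives $L_*<1$. At $L=L_{cr}$ we have $W(0)=0$ and $W'(0)=2-18/L^2<0$, so $L_*<L_{cr}$. Letting $L\downarrow L_*$ shows that $h_+$ is also a minimizer at $L_*$. It is nonzero because $W(0)>0$ there. The existence of two minimizers forces $L_*>L_{sc}$. \hfill$\square$

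\medskip
The family (\ref{iso}) in fact contains every non-collinear rigidly rotating state. Such a state obeys $\sum_l(z_j-z_l)/\rho_{jl}^2=\lambda_jz_j$, where $c\lambda_j+1/(1-x_j)$ is the common frequency. Write these equations as $Kz=0$, with $K$ real symmetric and $K_{jl}=\rho_{jl}^{-2}$ off the diagonal. The kernel contains the independent vectors ${\rm Re}\,z$ and ${\rm Im}\,z$, so $K$ has rank one. If $s_j$ is the squared side opposite to vortex $j$, this forces $K_{jl}=s_js_l/(s_1s_2s_3)$. Hence $\sum s_lz_l=0$ and $\lambda_j=s_j\sum s_l/(s_1s_2s_3)$.

Expanding $\sum_ls_l\rho_{jl}^2$ now gives $\lambda_j=2/(x_j+\eta)$ with $\eta=\sum s_lx_l/\sum s_l$, and the identity $\sum\lambda_jx_j=3$ becomes $\sum h_j=0$. The three values $f(x_j)$ coincide. By strict convexity two radii, and hence two sides, are equal. We are back at Eq.~(\ref{iso}) with $hW(h)=0$.

Thus $L={\cal L}(h)$ is the entire isosceles branch, and $L_{sc}$ is the saddle-center point, where the convex quartic $W$ has a double root. For $c=0.1$ one has ${\cal L}(1/4)=29/55=(0.7261\ldots)^2$, in agreement with the numerical value $\sqrt{L_{sc}}=0.726$ of Ref.~\cite{zamp}.

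\subsection{The N=4 Vortex Case}

\noindent{\bf Theorem 2.} {\it (a) Let $c\le1/10$. The square is the unique ground state for $L\le L_{cr}$, and it is not a ground state for $L>L_{cr}$. On some nonempty interval $(L_{cr},L')$ the unique ground state is the rhombus whose squared radii alternate between}
\begin{equation}
\frac L4(1\pm u),\qquad u^2=\frac{2\sigma^2-c}{(2-c)\sigma^2}.
\label{rh}
\end{equation}
{\it (b) The square is a ground state for every $L<1$ if and only if $c\ge1/3$, and it is then the only one.}

\medskip\noindent{\it Proof.} Put $\Psi=-c^{-1}\sum\ln(1-\sigma\tau_j)$. Steps (1)--(5) show that every collision-free configuration satisfies
\begin{equation}
\ln(\hat D/256)+\Psi\le0,
\label{goal}
\end{equation}
with equality only for the square, in the two cases
\[
{\rm (A)}\quad\sigma^2=c/2\le1/20,\qquad\qquad{\rm (B)}\quad\sigma=c=1/3 .
\]

\noindent{\bf (1)} {\it Coordinates.} Work with the rescaled configuration, and write its squared radii in decreasing order as $y_{1,2}=1+u\pm s$ and $y_{3,4}=1-u\pm t$. Then $s,t\ge0$, $s+t\le2u$, $t\le1$ and $u<1$.

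Choose $\eta$ so that the heights corresponding to $y_1,y_2,1-u,1-u$ sum to zero. Call $-k$ the height corresponding to $1-u$, so that $0\le k<1$. Define
\[
a_\pm=1\pm u+\eta,\qquad\zeta=\frac{s^2}{2a_+},\qquad V=\frac{t^2}{a_-^2-t^2},
\]
\[
\xi=\frac{2k}{1+k^2},\qquad w=\sqrt{1-\xi^2},\qquad\lambda=\frac{1+k}{1+k^2}=\frac{1+\xi+w}2,\qquad g=1-\frac1\lambda .
\]
Note that $1\le\lambda<1.2072$ and $0\le g<0.1716$.

The definitions of $\eta$ and $k$ read $a_+=2\eta/(1-k)+2\zeta$ and $a_-=2\eta/(1+k)$. Since $a_++a_-=2+2\eta$, we get $\eta=(1-\zeta)w$. Hence $0\le\zeta<1$ and
\begin{equation}
u=\xi+(1-\xi)\zeta,\qquad s^2=4\lambda\zeta(1-g\zeta)=4\zeta[\lambda(1-\zeta)+\zeta],\qquad a_-^2\le4(1-\xi).
\label{us}
\end{equation}
Equation~(\ref{stereo}) becomes
\begin{equation}
\frac{\hat D}{256}=S^2\left[\frac{\prod(y_j+\eta)}{16\eta^2}\right]^3
=S^2\left[\frac{(1-\zeta)(1-g\zeta)}{(1+k^2)^2(1+V)}\right]^3 .
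\label{Dhat}
\end{equation}
The actual heights satisfy
\begin{align*}
h_1+h_2&=2k, & (h_1-h_2)^2&=8(1-k)^2\zeta/a_+,\\
h_3+h_4&=-2k-2(1+k)V, & (h_3-h_4)^2&=4(1+k)^2V(1+V).
\end{align*}
Therefore $X=X_0+c_1V+c_2V^2$, where
\[
1+X_0=(1+k^2)\left[1+\frac{7(1-\xi)\zeta}{32\lambda(1-g\zeta)}\right],\quad
c_1=k(1+k)+\tfrac7{32}(1+k)^2,\quad c_2=\tfrac{15}{32}(1+k)^2 .
\]

\noindent{\bf (2)} {\it Elimination of $t$.} Let $\Psi_0$ be the value of $\Psi$ at $t=0$. Since $\sigma^2/c\le1/2$ and $(1+\sigma u)^2-\sigma^2t^2\ge1$,
\begin{equation}
\Psi-\Psi_0\le\frac{t^2}2=\frac{a_-^2V}{2(1+V)}\le2(1-\xi)\ln(1+V).
\label{tpsi}
\end{equation}
We claim that, for $k\le2/5$ and $\kappa=\frac12+\xi$,
\begin{equation}
1+\min\{5/27,X\}\le(1+X_0)(1+V)^\kappa .
\label{tX}
\end{equation}
This is clear if $(1+V)^\kappa\ge32/27$. Otherwise $\kappa V<0.203$, because $\kappa[(32/27)^{1/\kappa}-1]$ decreases with $\kappa$. In that case
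\[
\Big(c_2+\frac{1+k^2}8\Big)V\le\frac{19}{16}(1+k^2)\kappa V<\frac9{32}\le\frac{9+18k-23k^2}{32}=(1+k^2)\kappa-c_1 .
\]
Hence $(X-X_0)/(1+X_0)\le\kappa V-V^2/8\le(1+V)^\kappa-1$, which proves the claim.

Combining the Lemma with Eqs.~(\ref{Dhat})--(\ref{tX}), we see that the left side of Eq.~(\ref{goal}) is at most
\begin{equation}
J=2\ln(1+Y)-6\ln(1+k^2)+3\ln[(1-\zeta)(1-g\zeta)]+\Psi_0,
\label{J}
\end{equation}
where $Y=X_0$ for $k\le2/5$ and $Y=5/27$ for $k>2/5$. If $k=\zeta=0$, then $u=s=t=0$ and Hadamard's inequality applies. It remains to prove that $J<0$ for $(k,\zeta)\ne(0,0)$.

For this purpose, put
\[
\epsilon_\pm=\frac{\sigma(1-\xi)}{1\pm\sigma\xi},\quad\chi=\frac{4\sigma^2\lambda}{(1-\sigma\xi)^2},\quad p_1=2\epsilon_-+\chi,\quad p_2=\epsilon_-^2+g\chi .
\]
By Eq.~(\ref{us}), $Q\equiv(1-\sigma u)^2-\sigma^2s^2=(1-\sigma\xi)^2(1-p_1\zeta+p_2\zeta^2)$, and
\begin{equation}
-c\Psi_0=2\ln(1-\sigma^2\xi^2)+2\ln(1+\epsilon_+\zeta)+\ln(1-p_1\zeta+p_2\zeta^2).
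\label{psi0}
\end{equation}

\noindent{\bf (3)} {\it Case (A) with $k\le2/5$.} Here $\Psi_0=\phi(u)+\psi(u,s^2)$, with
\[
\phi=-\frac{\ln(1-\sigma^2u^2)}{\sigma^2},\qquad\psi=-\frac1{2\sigma^2}\ln\left[1-\frac{\sigma^2s^2}{(1-\sigma u)^2}\right].
\]
Both are power series in $\sigma,u,s^2$ with nonnegative coefficients. Throughout case (A) it therefore suffices to take $\sigma^2=1/20$.

For $0\le\xi\le1$ we have $2\epsilon_-\le2\sigma[1-(1-\sigma)\xi]$. We also have $\chi\le0.2+0.3\xi$, by $\lambda\le1+\xi/2$ and convexity. Thus
\begin{equation}
p_1<2/3,\qquad p_2<1/6 .
\label{p}
\end{equation}
Applying $\ln(1+r)\le r$ to the terms of Eq.~(\ref{J}) that contain $g$ gives $J\le J_0(\xi)+\tilde J(\xi,\zeta)$, where
\[
J_0=\phi(\xi)-4\ln(1+k^2),\qquad\tilde J=3\ln(1-\zeta)+\beta\zeta+\Psi_0-\phi(\xi),\qquad\beta=\frac{3+\frac7{16}(1-\xi)}\lambda-3 .
\]
With $m=k^2/(1+k^2)$ we have $\xi^2=4m(1-m)$. So $\phi(\xi)\le\xi^2/(1-\xi^2/20)<4m\le4\ln(1+k^2)$, and $J_0<0$, whenever $k>0$.

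Next, expand $\tilde J=\sum_{n\ge1}J_n\zeta^n$. Equation~(\ref{psi0}) gives
\begin{equation}
J_1=\beta-3+10p_1-20\epsilon_+,\quad
J_2=5p_1^2-10p_2+10\epsilon_+^2-\tfrac32,\quad
J_3=\tfrac{10}3(p_1^3-3p_1p_2-2\epsilon_+^3)-1 .
\label{Jn}
\end{equation}
For $n\ge4$, $nJ_n=10(r_1^n+r_2^n)+20(-\epsilon_+)^n-3$, where $r_{1,2}$ are the roots of $r^2-p_1r+p_2$. This is negative by Eq.~(\ref{p}), since $|r_1^n+r_2^n|\le\max\{p_1^n,2p_2^{n/2}\}$. So $\tilde J$ is bounded above by its cubic Taylor polynomial.

To reduce the problem to finitely many values of $\xi$, we bound second derivatives from below. On $0\le\xi\le20/29$ we have $\lambda'\ge0$, $-1.32\le\lambda''<0$ and $2\le\phi''(\xi)\le2.15$. Equation~(\ref{us}) then gives
\begin{align*}
\partial_\xi^2[\phi(u)-\phi(\xi)]&\ge[(1-\zeta)^2-1]\,\phi''(\xi)\ge-4.3\,\zeta,\\
\partial_\xi^2\psi&\ge2\zeta(1-\zeta)\lambda''/Q\ge2.8\,\zeta\lambda'',\\
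\beta''&\ge-3\lambda''/\lambda^2\ge-2.05\,\lambda'' .
\end{align*}
In the second line we dropped nonnegative terms and used $Q\ge(1-\sigma\xi)^2(1-\zeta)$. Since also $1+k^2=2/(1+w)$, we obtain
\begin{equation}
\partial_\xi^2\tilde J\ge-5.3\,\zeta,\qquad J_0''\ge-\Gamma(\xi),\qquad\Gamma=\frac{4(1+w-w^2)}{w^3(1+w)}-2,
\label{semi}
\end{equation}
and $\Gamma$ increases with $\xi$. On an interval of length $\Delta$, a function whose second derivative is at least $-C$ exceeds its larger endpoint value by at most $C\Delta^2/8$. We apply this between consecutive nodes of Table~\ref{tab}.

\begin{table}[h]
\caption{The coefficients $J_0,\dots,J_3$, evaluated from the closed formulas and rounded upward. The last two columns are explained in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccrrrrrr}
$k$&$\xi$&$J_0$&$J_1$&$J_2$&$J_3$&$\delta$&bound\\ \hline
$0$&$0$&$0$&$-0.562$&$0.595$&$-0.49$&&\\
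$1/7$&$7/25$&$-0.0022$&$-0.086$&$-0.04$&$-0.64$&$0.0014$&$-0.0008$\\
$1/5$&$5/13$&$-0.0083$&$0.073$&$-0.26$&$-0.71$&$0.0014$&$-0.0019$\\
$1/4$&$8/17$&$-0.0197$&$0.190$&$-0.44$&$-0.77$&$0.0014$&$-0.0010$\\
$2/7$&$28/53$&$-0.0327$&$0.260$&$-0.55$&$-0.80$&$0.002$&$-0.0048$\\
$1/3$&$3/5$&$-0.0581$&$0.337$&$-0.69$&$-0.85$&$0.006$&$-0.017$\\
$2/5$&$20/29$&$-0.1122$&$0.412$&$-0.85$&$-0.90$&$0.006$&$-0.062$
\end{tabular}
\end{ruledtabular}
\end{table}

On the first interval, the excess for $\tilde J$ is at most $0.052\,\zeta$. At both of its ends $J_1+0.052+J_2\zeta+J_3\zeta^2<0$. So $\tilde J<0$ on this interval for $\zeta>0$, and $J<0$ there except at $k=\zeta=0$.

On the other five intervals, the excess for $J_0+\tilde J$ is at most $0.008\,\zeta$ plus, respectively,
\[
0.0012,\quad0.0014,\quad0.0009,\quad0.0020,\quad0.0054 .
\]
The entry $\delta$ in the table bounds these constants on the intervals adjacent to each node. We therefore need
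\[
J_0+\delta+(J_1+0.008)\zeta+J_2\zeta^2+J_3\zeta^3<0
\]
at the last six nodes. The inequality $\zeta^3\ge0.3\zeta^2-0.0225\zeta$ bounds this cubic by a concave quadratic. The maximum of that quadratic over $\zeta\ge0$ is at most the last entry of the row, which is negative.

\medskip\noindent{\bf (4)} {\it Case (A) with $k>2/5$.} We show that $J$ decreases with $\xi$. At fixed $\zeta$,
\[
\partial_\xi J=-\frac{6\xi}{w(1+w)}
+\lambda'\left[\frac{2\zeta(1-\zeta)}Q-\frac{3\zeta}{\lambda^2(1-g\zeta)}\right]
+20\sigma(1-\zeta)\left[\frac{1-\sigma u}Q-\frac1{1+\sigma u}\right].
\]
By Eq.~(\ref{p}), $Q\ge(1-\sigma\xi)^2(1-2\zeta/3)$. Each term in the first bracket thus lies in $[0,3]$. Since $(1-\zeta)/(1-2\zeta/3)\le\frac38+\frac34(1-\zeta)$, the last term is at most
\[
20\sigma\left[\frac9{8(1-\sigma)}-\frac1{1+\sigma}\right]<2.9 .
\]
As $w\le21/29$ and $\xi/w\ge20/21$,
\[
\partial_\xi J\le-3.48\,\xi/w+1.5\,|1-\xi/w|+2.9<0 .
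\]
So $J$ is at most its limit as $k\downarrow2/5$. By the last row of the table, that limit is at most $2\ln(32/27)-2\ln1.16+J_0+\tilde J<0.043-0.062<0$.

\medskip\noindent{\bf (5)} {\it Case (B).} Now $Q$ vanishes at $\zeta=1$, so $1-p_1\zeta+p_2\zeta^2=(1-\zeta)(1-p_2\zeta)$, and
\[
J=2\ln(1+Y)-6\ln(1+k^2)-6\ln(1-\xi^2/9)-6\ln(1+\epsilon_+\zeta)+3\ln\frac{1-g\zeta}{1-p_2\zeta}.
\]
Here $\epsilon_-^2\le(1-\xi)/9$ and $\chi=4\lambda/(3-\xi)^2\le\lambda$, so $p_2<1/3$. The last three terms of $J$ are respectively at most
\[
\tfrac34\xi^2\le\frac{3\ln(1+k^2)}{1+k^2},\qquad-\tfrac32(1-\xi)\zeta,\qquad\tfrac12(1-\xi)\zeta+\tfrac92g\max\{\chi-1,0\}.
\]
For $k\le2/5$ we have $\chi<1$ and $2\ln(1+X_0)\le2\ln(1+k^2)+\frac7{16}(1-\xi)\zeta$. Hence $J\le-\ln(1+k^2)-\frac9{16}(1-\xi)\zeta$. For $k>2/5$ we get $J<0.34+0.16-3.4\ln1.16<0$. This completes the proof of Eq.~(\ref{goal}).

\medskip\noindent{\bf (6)} {\it Ground states.} Case (B) corresponds to $L=1$, and it implies $\hat D\le256$. The right side of Eq.~(\ref{diff}) can then only grow when $c$ is raised or $L$ is lowered. This proves (b) for $c\ge1/3$. The converse follows from Theorem~3.

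Case (A) and (M) show that the square is the unique ground state for $L\le L_{cr}$. For rhombi centered at the origin, Eq.~(\ref{diff}) reads
\[
E-E_{\rm pol}=2\ln(1-\sigma^2u^2)-c\ln(1-u^2).
\]
When $L>L_{cr}$ this has a negative minimum, attained only at the value (\ref{rh}).

Finally, by compactness and uniqueness at $L_{cr}$, ground states approach the square as $L\downarrow L_{cr}$. Near the square, write $z_j\propto i^j\sqrt{1+\tau_j}\,e^{i\theta_j}$ with $\sum\theta_j=0$. In unitary Fourier components, the quadratic part of Eq.~(\ref{diff}) is (cf.\ Ref.~\cite{kolo})
\[
\sum_{m=1}^3\left\{\frac c2\,m(4-m)\,|\hat\theta_m|^2+\left[\frac c8\big(6-m(4-m)\big)-\frac{\sigma^2}2\right]|\hat\tau_m|^2\right\}.
\]
At $L_{cr}$ the coefficient of $|\hat\tau_2|^2$ vanishes and all the others are positive. For nearby $L$ and fixed small $\hat\tau_2$, the energy is therefore strictly convex in the other five variables on a fixed neighborhood of zero. By its two reflection symmetries, the rhombus is a critical point in these variables, and so it is their unique minimizer. \hfill$\square$

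\medskip
For $c=0.1$ the transition is thus exactly at $\sqrt{L_{cr}}=0.855\ldots$. This settles a point that the Monte-Carlo runs of Ref.~\cite{zamp} did not resolve cleanly. It also shows that no configuration undercuts the square before its instability, contrary to a remark in Sec.~III of Ref.~\cite{kolo}.

Letting $c\to0$ in case (A) sharpens Mordell's four-point inequality. If $\sum|z_j|^2=4$, then
\begin{equation}
\prod_{j<l}|z_j-z_l|^2\le256\,\exp\Big[-\frac14\sum_j(|z_j|^2-1)^2\Big].
\end{equation}
Rhombi close to the square show that the constant $1/4$ cannot be increased.

\subsection{The General N Vortex Case}

Let $n=N-1\ge2$ and $\gamma=c\,n(n-1)/2$. Let $M_n$ be the maximum of $D$ over $n$ points with $\sum|w_j|^2=1$, which is Mordell's problem. Label the outermost vortex by $1$. Write $\ell=L-x_1$, and $z_j=\sqrt\ell\,w_j$ for $j\ge2$.

\medskip\noindent{\bf Theorem 3.} {\it If $\gamma\ge1$, then $1-x_1$ is bounded below by a positive constant over all ground states with $0<L<1$. If $\gamma<1$, then as $L\to1$ the ground states satisfy
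\begin{equation}
1-x_1\sim\frac{1-L}{1-\gamma},\qquad
E=(1-\gamma)\ln\frac{1-L}{1-\gamma}-\gamma\ln\gamma-c\ln M_n+o(1),
\label{edge}
\end{equation}
and the rescaled inner cluster $w$ approaches the set of Mordell maximizers.}

\medskip\noindent{\it Proof.} With $\varepsilon=1-L$,
\begin{equation}
E=\ln(\varepsilon+\ell)-\gamma\ln\ell-c\ln D(w)+R,\qquad R=\sum_{j\ge2}\left[\ln(1-x_j)-c\ln\rho_{1j}^2\right].
\label{split}
\end{equation}
The remainder $R$ is bounded below, since $x_j\le1/2$ and $\rho_{1j}\le2$ for $j\ge2$. It tends to zero uniformly as $\varepsilon,\ell\to0$.

Let $\gamma<1$. The first two terms equal $(1-\gamma)\ln\varepsilon+F(\ell/\varepsilon)$, with $F(v)=\ln(1+v)-\gamma\ln v$. The function $F$ diverges at $0$ and $\infty$, and its only minimum is at $v=\gamma/(1-\gamma)$. This value of $v$, together with a Mordell maximizer, gives a trial state with the energy in Eq.~(\ref{edge}). Comparison with it shows that $F(\ell/\varepsilon)$ stays bounded on ground states. Hence $\ell\to0$ and $R\to0$. Comparing once more gives $\ell/\varepsilon\to\gamma/(1-\gamma)$ and $D(w)\to M_n$, as claimed.

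Let $\gamma\ge1$, and suppose that $1-x_1=\varepsilon+\ell\to0$ along a sequence of ground states. By Eq.~(\ref{split}), $E\to\infty$ if $\gamma>1$, and $\liminf E\ge-c\ln M_n$ if $\gamma=1$. The first alternative is excluded by comparison with the polygon. To exclude the second, it suffices to find a configuration with $L=1$, all $x_j<1$ and $E<-c\ln M_n$, since it can be rescaled to any nearby $L$.

Take a Mordell maximizer $w$. Its centroid is zero, since otherwise centering and dilating it would increase $D$. Rotate it so that ${\rm Re}\sum w_j^2\le0$. For small $\ell$, set
\[
z_1=\sqrt{1-\ell},\qquad z_j=\sqrt{\ell-nc^2\ell^2}\;w_j-c\ell\quad(j\ge2).
\]
Then $L=1$ and $\sum_{j\ge2}\ln\rho_{1j}^2\ge n(2c-1)\ell+O(\ell^{3/2})$. Therefore
\[
E\le-c\ln M_n-[1-nc(1-c)]\,\ell+O(\ell^{3/2}).
\]
The bracket is positive, because $c=1$ for $n=2$ and $nc=2/(n-1)\le1$ for $n\ge3$. \hfill$\square$

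\medskip
At $c=0.1$ a vortex is expelled for $N=3,4,5$ and for no larger $N$. The case $N=6$ lies exactly at $\gamma=1$. For $N=5$ the inner cluster tends to a square, which accounts for the tight group of four vortices seen in Ref.~\cite{zamp}. More generally, whenever $\gamma<1$, the solutions of Mordell's problem quoted in Sec.~I identify the limiting cluster for all $N\le10$.

We close with the question of Ref.~\cite{zamp} on centered polygons, which has an elementary answer. A regular $n$-gon of unit radius together with its center has $D=n^n$. At equal $L$, therefore,
\begin{equation}
E_{\rm pol}-E_{\rm cen}=\sum_{m\ge2}\frac{L^m}m\left(n^{1-m}-N^{1-m}\right)-c\,d_N,\qquad
d_N=\ln\frac{N^N}{n^n}-\frac{Nn}2\ln\frac Nn .
\end{equation}
The series increases strictly from zero. Chalk showed that $d_N<0$ for all $N\ge6$ (see Ref.~\cite{ji}), so for these $N$ the centered polygon has the lower energy at every $c$ and $L$. For $N=3,4,5$ one has $d_N>0$. The centered polygon is then favored exactly above the single root, if there is one in $(0,1)$, of
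\[
(1-L/N)^N=e^{cd_N}(1-L/n)^n .
\]
For $N=5$ and $c=0.1$ the root is $\sqrt L\approx0.947$, where Ref.~\cite{zamp} observed the first jump.

For $N=5$ this crossing precedes the linear instability whenever $L_{cr}<1$. Indeed, at $L_{cr}$ we then have $\sigma<1/4$, and the series equals
\[
-\ln(1+\sigma)-4\ln(1-\sigma/4)\ge\tfrac58\sigma^2-\tfrac13\sigma^3>\tfrac{13}{24}\sigma^2>2\sigma^2\ln(4^6/5^5)=c\,d_5 .
\]

\section{Conclusions and Future Work}

We have determined the ground state of three co-rotating vortices for all couplings and all $L<1$. For four vortices we have found the exact range in which the square is the ground state, for $c\le1/10$ and for $c\ge1/3$. At the experimental coupling, the triangle and the pentagon stop being ground states while they are still linearly stable. The square remains one up to its instability and then deforms continuously into a rhombus. For every $N\ge3$, the number $c(N-1)(N-2)/2$ decides whether a vortex is expelled as $L\to1$.

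Some features of the numerical diagrams of Ref.~\cite{zamp} remain unproved. We have not located the upper end of the rhombic window, nor the first four-vortex transition for $1/10<c<1/3$. For $N=5$ we have compared the pentagon with the centered square, but have not shown that they are global minimizers throughout their observed ranges. A five-point analog of the Lemma of Sec.~III would be a natural step toward that result.

\end{document}
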